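\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\lqq}{\leqslant}
\newcommand{\gqq}{\geqslant}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert_{\mathrm{TV}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[A short proof of cutoff for Langevin systems with small jump noise]{A short proof of the cutoff phenomenon in total variation for nonlinear Langevin systems with small jump noise}
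\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cutoff phenomenon in total variation for coercive nonlinear Langevin systems driven by an additive L\'evy noise of small amplitude $\e>0$. Barrera, H\"ogele and Pardo proved window cutoff, and characterized profile cutoff, for strongly locally layered stable noise of index $\alpha\in(3/2,2)$. We give a short and self-contained proof of both theorems.

The proof shows that the rescaled fluctuations around the deterministic flow converge in total variation to the equilibrium of the linearized equation. Convergence in law follows from coercivity. It is strengthened to total variation by one change of variables in the times of $d$ jumps, where $d$ is the dimension. No Fourier analysis and no density estimates are needed. As a consequence the theorems hold for every L\'evy noise with a logarithmic moment whose jumps satisfy a Kalman condition. This includes all indices $\alpha\in(0,2)$ as well as compound Poisson noise.
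\end{abstract}

\maketitle

\section{\textbf{Exposition}}

\subsection{\textbf{Introduction}}\hfill\\
A family of ergodic Markov processes has a \textit{cutoff} if its distance to equilibrium stays close to the maximal value up to a deterministic time, and then drops to almost zero within a comparatively short window. If the distance converges on the scale of this window, the limit is called the \textit{cutoff profile}. The notion comes from card shuffling, see Aldous and Diaconis \cite{AD} and the monograph \cite{LPW}.

This article is concerned with the total variation cutoff, as $\e\to0$, for the solutions of
\begin{equation}\label{sde}
\ud X^{\e,x}_t=-b(X^{\e,x}_t)\,\ud t+\e\,\ud L_t,\qquad X^{\e,x}_0=x\in\RR^d,
\end{equation}
where $b$ is a coercive vector field with $b(0)=0$ and $L$ is a L\'evy process. Brownian noise was treated by Barrera and Jara \cite{BJ,BJ1}, and linear vector fields with L\'evy noise by Barrera and Pardo \cite{BP}. The nonlinear pure jump case is due to Barrera, H\"ogele and Pardo \cite[Theorems~2 and~3]{BHP}, and we know of no other proof. Their sequel \cite{BHP2} allows general noise, but it works in the Wasserstein distance. In total variation there are two obstacles.
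\begin{enumerate}
\item[(a)] The distance is continuous under shifts only for laws with a density.
\item[(b)] The nonlinear remainder is small, but it depends on the noise. A small dependent perturbation can destroy convergence in total variation.
\end{enumerate}
In \cite{BHP} both are handled on a time interval of length $\e^{\alpha/2}$. The tools are an inhomogeneous linearization, a stable local limit theorem, two localizations, and an $L^2$ estimate of characteristic functions, which is where $\alpha>3/2$ enters.

We work instead on an interval of fixed length $T$ and take the regularity from the \textit{times} of the jumps. Select $d$ jumps and freeze the rest of the noise. The times of the selected jumps are uniform on the cube $[0,T]^d$. The endpoint of the linearized equation is an explicit function of these times whose Jacobian determinant is almost everywhere nonzero, which settles (a). By Gr\"onwall's inequality the nonlinear remainder is small \textit{in Lipschitz norm} as a function of the same times. Such a perturbation is absorbed by a change of variables close to the identity, which settles (b). The settings compare as follows.

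\begin{center}
\begin{footnotesize}
\begin{tabular}{|l||l|l|l|l|}
\hline
\textbf{Settings} & \cite{BJ1} & \cite{BP} & \cite{BHP} & \textbf{this article}\\
\hline\hline
\textbf{Vector field} & nonlinear & linear & nonlinear & nonlinear\\
\hline
\textbf{Noise} & Brownian & L\'evy, regularity & layered stable, & L\'evy, Kalman\\
 & & condition & $\alpha\in(3/2,2)$ & condition\\
\hline
\textbf{Moment} & all & logarithmic & order $\beta>0$ & logarithmic\\
\hline
\textbf{Main tool} & Girsanov & Fourier inversion & Plancherel & $d$ jump times\\
\hline
\end{tabular}
\end{footnotesize}
\end{center}

The technique of varying jump times is not ours. It belongs to the stratification method of Davydov \cite{DLS}. Nourdin and Simon \cite{NS} and Simon \cite{Simon} used it to prove absolute continuity, the latter under a controllability condition. Kulik \cite{Kulik} and Breton \cite{Breton} used it to prove convergence in variation for jump equations on a finite time interval, and these two papers are the closest to our Proposition~\ref{p:tv} in method. Lemma~\ref{l:image} is an elementary case of results of Aleksandrova, Bogachev and Pilipenko \cite{ABP}. The reduction of cutoff to shifts of the linear equilibrium follows \cite{BJ1,BP,BHP}. What we add is the observation that the jump time technique, combined with tightness, replaces all the couplings of \cite{BHP}. No result of these papers is assumed in the proofs. Our argument gives no rate of convergence. The exponential ergodicity for fixed $\e$ in \cite[Theorem~1]{BHP} is neither used nor reproved.

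The article has two sections and an appendix. The first section gives the setting, the main results and two examples, and derives the main results from a limit theorem for the fluctuations. The second section proves this limit theorem in three steps, Propositions~\ref{p:tight}, \ref{p:law} and~\ref{p:tv}. Appendix~\ref{A} treats the deterministic flow and Appendix~\ref{B} the change of variables.

\subsection{\textbf{The setting and the main results}}

\subsubsection{\textbf{The deterministic dynamics $\varphi^x$}}\hfill

\begin{hyp}[Coercivity]\label{h:b}
The field $b\in\cC^2(\RR^d,\RR^d)$ vanishes at $0$, and for some $\delta>0$
\begin{equation}\label{coer}
\langle b(y)-b(y'),y-y'\rangle\gqq\delta|y-y'|^2,\qquad y,y'\in\RR^d.
\end{equation}
\end{hyp}

Put $Q:=Db(0)$ and let $\varphi^x$ solve $\dot\varphi^x_t=-b(\varphi^x_t)$ with $\varphi^x_0=x$. By \eqref{coer} the matrix $Q$ is invertible, and $|e^{-Qt}|\lqq e^{-\delta t}$ and $|\varphi^x_t|\lqq e^{-\delta t}|x|$ for $t\gqq0$. The cutoff time is determined by the following version of \cite[Lemma~B.2]{BJ1}, which we prove in Appendix~\ref{A}.

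\begin{lem}[Asymptotics of the flow]\label{l:flow}
Assume Hypothesis~\ref{h:b} and let $x\neq0$. There are $\la=\la_x>0$, integers $\ell=\ell_x$ and $m=m_x$ in $\{1,\dots,d\}$, numbers $\theta_1,\dots,\theta_m\in\RR$ and linearly independent vectors $v_1,\dots,v_m\in\CC^d$ such that $v(t,x):=\sum_{k=1}^m e^{i\theta_kt}v_k$ is real and
\begin{equation}\label{flow}
\lim_{t\to\infty}\big|t^{1-\ell}e^{\la t}\varphi^x_t-v(t,x)\big|=0.
\end{equation}
\end{lem}

By linear independence, $|v(t,x)|$ is bounded and bounded away from $0$. Hence the set $\omega(x)$ of accumulation points of $v(t,x)$ as $t\to\infty$ is compact and nonempty, and $0\notin\omega(x)$.

\subsubsection{\textbf{The stochastic perturbation $\e\,\ud L$}}\hfill\\
Let $L$ be a L\'evy process in $\RR^d$ with L\'evy measure $\nu$. Its drift and Gaussian part are arbitrary.

\begin{hyp}[Logarithmic moment]\label{h:log}
$\int_{|z|>1}\ln|z|\,\nu(\ud z)<\infty$.
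\end{hyp}

\begin{hyp}[Kalman condition]\label{h:kalman}
The vectors $e^{Qs}z$ with $s\in\RR$ and $z\in\supp\nu$ span $\RR^d$.
\end{hyp}

\begin{rem}[The setting of \cite{BHP} is covered]\label{r:cover}
Hypothesis~\ref{h:b} is the one of \cite{BHP}, and the moment of order $\beta>0$ assumed there implies Hypothesis~\ref{h:log}. Moreover, the L\'evy measures of \cite{BHP} have the form $q(r,\theta)\,\ud r\,\Lambda(\ud\theta)$ in polar coordinates on the unit ball, where $q>0$ and no proper subspace contains the support of $\Lambda$. Then no proper subspace contains $\supp\nu$, so Hypothesis~\ref{h:kalman} holds already with $s=0$. The index $\alpha$, the symmetry and the gradient bound on $q$ play no role below.
\end{rem}

\subsubsection{\textbf{The limiting distributions $\mu^\e$ and the total variation distance}}\hfill\\
The next lemma is proved in Subsection~\ref{s:tight}.

\begin{lem}[Equilibrium]\label{l:inv}
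Under Hypotheses~\ref{h:b} and~\ref{h:log}, for each $\e>0$ equation \eqref{sde} has a unique strong solution and a unique invariant distribution $\mu^\e$. For every $x$, the law of $X^{\e,x}_t$ converges weakly to $\mu^\e$ as $t\to\infty$.
\end{lem}

The lemma applies in particular to the Ornstein-Uhlenbeck equation
\begin{equation}\label{ou}
\ud Z_t=-QZ_t\,\ud t+\ud L_t.
\end{equation}
We denote by $Z_\infty$ a random vector with the invariant distribution of \eqref{ou}.

For random vectors we write $\norm{U-U'}:=\sup_A|\PP(U\in A)-\PP(U'\in A)|$, and either argument may be replaced by its law. This distance is unchanged when the same invertible affine map is applied to both arguments. It is lower semicontinuous under weak convergence, since the indicators may be replaced by continuous functions with values in $[0,1]$. Set
\[
d^{\e,x}(t):=\norm{X^{\e,x}_t-\mu^\e},\qquad \dD(a):=\norm{(a+Z_\infty)-Z_\infty},\quad a\in\RR^d.
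\]

\subsubsection{\textbf{The main results: window cutoff (Thm.~\ref{t:window}) and profile cutoff (Thm.~\ref{t:profile})}}\hfill

\begin{defn}
Let $t_\e\to\infty$ and $w_\e/t_\e\to0$ as $\e\to0$. The family $(X^{\e,x})_{\e>0}$ has a \textbf{window cutoff} at $(t_\e,w_\e)$ if
\[
\lim_{\rho\to-\infty}\liminf_{\e\to0}d^{\e,x}(t_\e+\rho w_\e)=1
\quad\text{and}\quad
\lim_{\rho\to\infty}\limsup_{\e\to0}d^{\e,x}(t_\e+\rho w_\e)=0.
\]
It has a \textbf{profile cutoff} if, in addition, $G_x(\rho):=\lim_{\e\to0}d^{\e,x}(t_\e+\rho w_\e)$ exists for all $\rho\in\RR$.
\end{defn}

\begin{thm}[Window cutoff]\label{t:window}
Assume Hypotheses~\ref{h:b}, \ref{h:log} and~\ref{h:kalman}. Let $x\neq0$, take $\la$ and $\ell$ from Lemma~\ref{l:flow}, and put
\begin{equation}\label{scale}
t^x_\e=\frac1\la\ln(1/\e)+\frac{\ell-1}{\la}\ln\ln(1/\e),\qquad w^x_\e=\frac1\la+o(1),
\end{equation}
with an arbitrary term $o(1)$. Then $(X^{\e,x})_{\e>0}$ has a window cutoff at $(t^x_\e,w^x_\e)$.
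\end{thm}

\begin{thm}[Characterization of profile cutoff]\label{t:profile}
In the setting of Theorem~\ref{t:window}, there is a profile cutoff at $(t^x_\e,w^x_\e)$ if and only if, for every $c>0$, the map $v\mapsto\dD(cv)$ is constant on $\omega(x)$. In this case
\[
G_x(\rho)=\norm{\big(e^{-\rho}\la^{1-\ell}v+Z_\infty\big)-Z_\infty},\qquad\rho\in\RR,\ v\in\omega(x).
\]
\end{thm}

\begin{rem}[Normalization]
By Remark~\ref{r:cover}, these results contain Theorems~2 and~3 of \cite{BHP}. There, \eqref{flow} is written for $\varphi^x_{t+\tau}$ with an auxiliary time $\tau>0$. This leaves $\la$ and $\ell$ unchanged and replaces $v\in\omega(x)$ by $\tilde v=e^{-\la\tau}v$. The criterion is unaffected, and the profile reads $\dD(e^{-\rho}e^{\la\tau}\la^{1-\ell}\tilde v)$. The arXiv version of \cite{BHP} prints $e^{-\la\tau}$ in this formula. That is a sign slip, as the case $b(y)=\la y$ shows: there $\varphi^x_{t^x_\e+\rho/\la}/\e=e^{-\rho}x$ and $\tilde v=e^{-\la\tau}x$.
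\end{rem}

\subsection{\textbf{Examples}}

\subsubsection{\textbf{Gradient systems}}\hfill\\
If $b$ is a gradient, then $Q$ is symmetric. The proof of Lemma~\ref{l:flow} then gives $\ell=1$ and a constant $v(\cdot,x)$. So $\omega(x)$ is a single point and there is a profile cutoff. This applies for instance to $b(y)=y+|y|^2y$ with rotationally invariant $\alpha$-stable noise of any index $\alpha\in(0,2)$.

\subsubsection{\textbf{Poisson noise}}\hfill\\
Let $d=1$, $b(y)=y+y^3$, and let $L$ be a Poisson process of rate one. The law of $X^{\e,x}_t$ has an atom for every $t$. Here $e^t\varphi^x_t\to x/\sqrt{1+x^2}$, and $Z_\infty$ has the Dickman distribution, whose density is carried by $(0,\infty)$ and is nonincreasing there. Hence $\dD(a)=\PP(Z_\infty\lqq|a|)$, and at $t^x_\e=\ln(1/\e)$ the profile is $G_x(\rho)=\PP\big(Z_\infty\lqq e^{-\rho}|x|/\sqrt{1+x^2}\big)$.

\subsection{\textbf{Global steps of the proofs of Theorem~\ref{t:window} and Theorem~\ref{t:profile}}}

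\subsubsection{\textbf{The fluctuations around the flow}}\hfill\\
From now on Hypotheses~\ref{h:b}, \ref{h:log} and~\ref{h:kalman} are in force. For $x\in\RR^d$ the process $W^{\e,x}_t:=(X^{\e,x}_t-\varphi^x_t)/\e$ starts at $0$ and solves
\begin{equation}\label{W}
\ud W^{\e,x}_t=-B^\e_t(W^{\e,x}_t)\,\ud t+\ud L_t,\qquad B^\e_t(y):=\frac{b(\varphi^x_t+\e y)-b(\varphi^x_t)}{\e}.
\end{equation}
Each field $B^\e_t$ vanishes at $0$ and satisfies \eqref{coer} with the same $\delta$. Section~\ref{s:local} proves the following three statements, each from the one before. No relation between $\e_n$ and $t_n$ is required.

\begin{prop}[Tightness]\label{p:tight}
The family $\{W^{\e,x}_t:\e>0,\ t\gqq0\}$ is tight.
\end{prop}

\begin{prop}[Convergence in law]\label{p:law}
If $\e_n\to0$ and $t_n\to\infty$, then $W^{\e_n,x}_{t_n}\to Z_\infty$ in law.
\end{prop}

\begin{prop}[Convergence in total variation]\label{p:tv}
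The vector $Z_\infty$ has a density. If $\e_n\to0$ and $t_n\to\infty$, then $\norm{W^{\e_n,x}_{t_n}-Z_\infty}\to0$.
\end{prop}

\subsubsection{\textbf{Key cutoff estimate}}\hfill\\
Since $X^{\e,x}_t=\varphi^x_t+\e W^{\e,x}_t$, affine invariance and the triangle inequality give
\begin{equation}\label{key}
\big|d^{\e,x}(t)-\dD(\varphi^x_t/\e)\big|\lqq\norm{W^{\e,x}_t-Z_\infty}+\norm{\mu^\e-\e Z_\infty}.
\end{equation}
For fixed $\e$, the law of $\e W^{\e,0}_t=X^{\e,0}_t$ converges weakly to $\mu^\e$. By lower semicontinuity,
\[
\norm{\mu^\e-\e Z_\infty}\lqq\liminf_{t\to\infty}\norm{W^{\e,0}_t-Z_\infty}.
\]
Thus Proposition~\ref{p:tv} controls both terms, and the right-hand side of \eqref{key} vanishes as $\e\to0$ and $t\to\infty$.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:window} and Theorem~\ref{t:profile}}]
Since $Z_\infty$ has a density and translations are continuous in $L^1$, the function $\dD$ is uniformly continuous. We have $\dD(0)=0$. Testing on the open ball of radius $|a|/2$ around $0$ gives $\dD(a)\gqq2\PP(|Z_\infty|<|a|/2)-1$, so $\dD(a)\to1$ as $|a|\to\infty$.

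Fix $\rho\in\RR$ and let $t=t^x_\e+\rho w^x_\e$. By \eqref{scale}, $\e^{-1}t^{\ell-1}e^{-\la t}\to c_\rho:=e^{-\rho}\la^{1-\ell}$ as $\e\to0$. As $v(\cdot,x)$ is bounded and Lipschitz, \eqref{flow} and \eqref{key} yield
\[
d^{\e,x}(t^x_\e+\rho w^x_\e)=\dD\big(c_\rho\,v(t^x_\e+\rho/\la,x)\big)+o(1).
\]
The function $\e\mapsto t^x_\e$ is continuous and tends to $\infty$. Therefore the accumulation points of $v(t^x_\e+\rho/\la,x)$ as $\e\to0$ are exactly the points of $\omega(x)$, and
\begin{equation}\label{minmax}
\begin{split}
\liminf_{\e\to0}d^{\e,x}(t^x_\e+\rho w^x_\e)&=\min_{v\in\omega(x)}\dD(c_\rho v),\\
\limsup_{\e\to0}d^{\e,x}(t^x_\e+\rho w^x_\e)&=\max_{v\in\omega(x)}\dD(c_\rho v).
\end{split}
\end{equation}
The set $\omega(x)$ is compact and avoids $0$. So the minimum tends to $1$ as $\rho\to-\infty$ and the maximum tends to $0$ as $\rho\to\infty$. This is Theorem~\ref{t:window}. A profile exists if and only if the two quantities in \eqref{minmax} agree for every $\rho$. Since $c_\rho$ runs through $(0,\infty)$, this is Theorem~\ref{t:profile}.
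\end{proof}

\section{\textbf{The local results (Prop.~\ref{p:tight}--\ref{p:tv}) in the proofs of the main theorems}}\label{s:local}

We drop the superscript $x$ and use one deterministic estimate throughout. Let the fields $B_r$ satisfy \eqref{coer}. Let $y$ and $u$ be c\`adl\`ag paths such that $y-u$ is absolutely continuous on $[s,t]$, with derivative $-(B_r(y_r)-B_r(u_r))+f_r$. Then $\frac{\ud}{\ud r}|y_r-u_r|\lqq-\delta|y_r-u_r|+|f_r|$ almost everywhere, and so
\begin{equation}\label{comp}
|y_t-u_t|\lqq e^{-\delta(t-s)}|y_s-u_s|+\int_s^t|f_r|\,\ud r.
\end{equation}
In particular, \eqref{sde} and \eqref{W} can be solved path by path for any c\`adl\`ag driver. Picard iteration gives a unique local solution, and \eqref{comp}, with $u$ equal to the driver, excludes explosion.

\subsection{\textbf{Tightness of the fluctuations (Proposition~\ref{p:tight})}}\label{s:tight}

\begin{proof}[Proof of Proposition~\ref{p:tight}]
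By the L\'evy-It\^o decomposition, $L_t=a_0t+M_t+\sum_{\sigma_k\lqq t}J_k$. Here $M$ is a square integrable L\'evy martingale, and the $J_k$ are the jumps of norm larger than $1$, which occur at times $\sigma_1<\sigma_2<\dots$. Let $V$ solve \eqref{W} with $V_0=0$ and driver $a_0t+M_t$. By It\^o's formula, $e^{\delta t}|V_t|^2$ is the sum of a local martingale and
\[
\int_0^te^{\delta r}\Big(\delta|V_r|^2-2\langle B^\e_r(V_r),V_r\rangle+2\langle a_0,V_r\rangle+\EE|M_1|^2\Big)\ud r.
\]
By coercivity the bracket is at most $C_0:=|a_0|^2/\delta+\EE|M_1|^2$. Localization and Fatou's lemma give $\EE|V_t|^2\lqq C_0/\delta$ for all $\e$ and $t$.

Between the times $\sigma_k$, the distance $|W^\e-V|$ contracts at rate $\delta$ by \eqref{comp}. At time $\sigma_k$ it grows by at most $|J_k|$. Hence
\[
|W^\e_t-V_t|\lqq\sum_{\sigma_k\lqq t}e^{-\delta(t-\sigma_k)}|J_k|.
\]
Reversing time in $[0,t]$ shows that this sum is stochastically dominated by $\sum_ke^{-\delta\sigma_k}|J_k|$, which depends on neither $\e$ nor $t$. Unless it is empty, this series converges almost surely: by the law of large numbers and Hypothesis~\ref{h:log}, $\sigma_k/k$ has a positive limit and $k^{-1}\ln|J_k|\to0$.
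\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:inv}]
Proposition~\ref{p:tight} did not use Hypothesis~\ref{h:kalman}, and it shows that $(X^{\e,0}_t)_{t\gqq0}$ is tight. By \eqref{comp} we have $|X^{\e,x}_t-X^{\e,y}_t|\lqq e^{-\delta t}|x-y|$. So the transition semigroup preserves bounded continuous functions, and the Krylov-Bogoliubov theorem provides an invariant distribution. If $y$ is drawn from any invariant distribution, independently of $L$, the same inequality shows that $X^{\e,x}_t$ converges in law to that distribution. This also proves uniqueness.
\end{proof}

\subsection{\textbf{Convergence in law (Proposition~\ref{p:law})}}\hfill\\
Fix $T>0$ and sequences $\e_n\to0$ and $t_n\to\infty$, with $t_n\gqq T$. The nonlinear remainder
\[
g^n_r(y):=B^{\e_n}_{t_n-T+r}(y)-Qy,\qquad r\in[0,T],
\]
vanishes at $y=0$ and has derivative $Db(\varphi_{t_n-T+r}+\e_ny)-Q$. On the ball $\{|y|\lqq R\}$ it is therefore Lipschitz with constant
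\begin{equation}\label{eta}
\eta_n(R):=\max\big\{|Db(z)-Q|:\ |z|\lqq e^{-\delta(t_n-T)}|x|+\e_nR\big\}.
\end{equation}
The function $\eta_n$ is nondecreasing, and $\eta_n(R)\to0$ for every $R$.

\begin{proof}[Proof of Proposition~\ref{p:law}]
Let $Z$ be the stationary solution of \eqref{ou}, driven by the same $L$. Put $R_n:=\sup_{t_n-T\lqq t\lqq t_n}|Z_t|$. Apply \eqref{comp} to $W^{\e_n}$ and $Z$ on $[t_n-T,t_n]$, with $f_t=QZ_t-B^{\e_n}_t(Z_t)$. This gives
\[
|W^{\e_n}_{t_n}-Z_{t_n}|\lqq e^{-\delta T}|W^{\e_n}_{t_n-T}-Z_{t_n-T}|+TR_n\,\eta_n(R_n).
\]
The law of $R_n$ does not depend on $n$, so the last term tends to $0$ in probability. By Proposition~\ref{p:tight}, the factor of $e^{-\delta T}$ is tight uniformly in $n$ and $T$. Letting $n\to\infty$ and then $T\to\infty$, we find that $W^{\e_n}_{t_n}-Z_{t_n}\to0$ in probability.
\end{proof}

\subsection{\textbf{Convergence in total variation by moving $d$ jumps (Proposition~\ref{p:tv})}}

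\begin{proof}[Proof of Proposition~\ref{p:tv}]
Fix $T>0$. By Proposition~\ref{p:law} and Skorokhod's representation theorem, there are random vectors $\xi_n\to\xi$ almost surely, jointly independent of $L$, with the laws of $W^{\e_n}_{t_n-T}$ and $Z_\infty$ respectively. On $[0,T]$ consider
\begin{equation}\label{pair}
\begin{aligned}
\ud Y^n_r&=-\big(QY^n_r+g^n_r(Y^n_r)\big)\ud r+\ud L_r,&\qquad Y^n_0&=\xi_n,\\
\ud U_r&=-QU_r\,\ud r+\ud L_r,&U_0&=\xi.
\end{aligned}
\end{equation}
Since $L$ has independent and stationary increments, $Y^n_T$ has the law of $W^{\e_n}_{t_n}$. By invariance, $U_T$ has the law of $Z_\infty$.

\medskip\noindent
\textbf{Step 1: Selection of $d$ jumps.}
By Hypothesis~\ref{h:kalman} there are $s^*\in\RR^d$ and nonzero points $z_1,\dots,z_d\in\supp\nu$, not necessarily distinct, such that the vectors $e^{Qs^*_i}z_i$ form a basis. Choose open balls $O_i$ around the $z_i$, independent of $T$ and so small that $0<\nu(O_i)<\infty$ and
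\begin{equation}\label{basis}
\det\big(e^{Qs^*_1}\zeta_1,\dots,e^{Qs^*_d}\zeta_d\big)\neq0\qquad\text{whenever }\zeta_i\in O_i\text{ for all }i.
\end{equation}
The measures $\nu_i:=\frac1d\,\nu|_{O_i}$ satisfy $\sum_i\nu_i\lqq\nu$. So we may realize $L$ as a sum $L^0+L^1+\dots+L^d$ of independent L\'evy processes, where $L^i$ is compound Poisson with L\'evy measure $\nu_i$ for $i\gqq1$. On $[0,T]$ we construct the latter as
\[
L^i_r=\sum_{k=1}^{N_i}\zeta_{i,k}\ind_{\{r\gqq S_{i,k}\}}.
\]
Here $N_i$ is Poisson with mean $T\nu(O_i)/d$, the $\zeta_{i,k}$ take values in $O_i$, the unordered times $S_{i,k}$ are uniform on $[0,T]$, and all these variables are independent. The event $\Omega_T:=\{N_1,\dots,N_d\gqq1\}$ satisfies
\[
\PP(\Omega_T^c)\lqq p(T):=\sum_{i=1}^de^{-T\nu(O_i)/d}.
\]
Now condition on all the variables, including $\xi$ and the $\xi_n$, except $S:=(S_{1,1},\dots,S_{d,1})$. The vector $S$ remains uniform on $K:=[0,T]^d$. On $\Omega_T$ the driver equals
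\begin{equation}\label{driver}
r\mapsto\gamma_r+\sum_{i=1}^d\zeta_i\ind_{\{r\gqq s_i\}}\qquad\text{at }s=S,
\end{equation}
where the c\`adl\`ag path $\gamma$ and the vectors $\zeta_i:=\zeta_{i,1}$ are frozen. For $s\in K$, let $Y^{n,s}$ and $U^s$ solve \eqref{pair} with the driver \eqref{driver}. Steps 2 and 3 are deterministic, and their constants depend on the frozen data.

\medskip\noindent
\textbf{Step 2: The linear endpoint is nondegenerate.}
By linearity,
\begin{equation}\label{explicit}
U^s_r=\bar U_r+\sum_{i=1}^d\ind_{\{r\gqq s_i\}}e^{-Q(r-s_i)}\zeta_i,
\end{equation}
where the c\`adl\`ag path $\bar U$ does not depend on $s$. Thus $U^s_T=F(s):=\bar U_T+\sum_ie^{-Q(T-s_i)}\zeta_i$. This formula defines a real analytic map on $\RR^d$, with
\[
\det DF(s)=\det\big(Qe^{-QT}\big)\det\big(e^{Qs_1}\zeta_1,\dots,e^{Qs_d}\zeta_d\big).
\]
By \eqref{basis} this analytic function is nonzero at $s^*$. Hence it is nonzero almost everywhere.

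\medskip\noindent
\textbf{Step 3: The remainder is small in Lipschitz norm.}
Formula \eqref{explicit} gives constants $R$ and $C$ such that, for all $s,s'\in K$,
\begin{equation}\label{L1}
\sup_{r\lqq T}|U^s_r|\lqq R,\qquad\int_0^T|U^s_r-U^{s'}_r|\,\ud r\lqq C|s-s'|.
\end{equation}
Indeed, the $i$-th summands for $s$ and $s'$ differ by at most $|\zeta_i|$ when $r$ lies between $s_i$ and $s_i'$, and by at most $|Q||\zeta_i||s_i-s_i'|$ afterwards.

Put $E^{n,s}:=Y^{n,s}-U^s$. By \eqref{comp} with $f_r=-g^n_r(U^s_r)$,
\begin{equation}\label{sup}
\sup_{s\in K}\,\sup_{r\lqq T}|E^{n,s}_r|\lqq|\xi_n-\xi|+TR\,\eta_n(R)\longrightarrow0.
\end{equation}
So for large $n$ all the paths $Y^{n,s}$ stay in the ball of radius $R+1$, on which $g^n_r$ has Lipschitz constant $\eta_n:=\eta_n(R+1)$. Variation of constants gives
\[
E^{n,s}_t=e^{-Qt}(\xi_n-\xi)-\int_0^te^{-Q(t-r)}g^n_r\big(U^s_r+E^{n,s}_r\big)\,\ud r.
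\]
We subtract the same identity for $s'$ and use \eqref{L1} to obtain
\[
|E^{n,s}_t-E^{n,s'}_t|\lqq C\eta_n|s-s'|+\eta_n\int_0^t|E^{n,s}_r-E^{n,s'}_r|\,\ud r.
\]
By Gr\"onwall's inequality, the map $h_n(s):=E^{n,s}_T$ satisfies $\Lip(h_n)\lqq C\eta_ne^{\eta_nT}$. Together with \eqref{sup} this shows
\[
Y^{n,s}_T=F(s)+h_n(s),\qquad\sup_K|h_n|+\Lip(h_n)\longrightarrow0.
\]

\medskip\noindent
\textbf{Step 4: Conclusion.}
By Steps 2 and 3, Lemma~\ref{l:image} applies almost surely on $\Omega_T$. It shows that the conditional law of $U_T$ has a density, and that the total variation distance $\Delta_n$ between the conditional laws of $Y^n_T$ and $U_T$ tends to $0$. The variable $\Delta_n$ is measurable, because the supremum defining it can be taken over a countable algebra generating the Borel sets. By dominated convergence,
\[
\limsup_{n\to\infty}\norm{W^{\e_n}_{t_n}-Z_\infty}\lqq\PP(\Omega_T^c)+\limsup_{n\to\infty}\EE\big[\ind_{\Omega_T}\Delta_n\big]\lqq p(T).
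\]
Likewise $\PP(Z_\infty\in A)\lqq p(T)$ for every Lebesgue null Borel set $A$. Since $p(T)\to0$ as $T\to\infty$, both assertions follow.
\end{proof}

\appendix

\section{\textbf{The deterministic dynamics}}\label{A}

The following is the classical variation of constants argument, compare \cite[Chapter~13]{CL}.

\begin{proof}[Proof of Lemma~\ref{l:flow}]
Write $\varphi=\varphi^x$. On the ball $\{|y|\lqq|x|\}$ we have $|b(y)|\lqq C|y|$ and $|b(y)-Qy|\lqq C|y|^2$ for some $C$. Hence $e^{-Ct}|x|\lqq|\varphi_t|\lqq e^{-\delta t}|x|$, and $\la_0:=\sup\{c:\varphi_t=O(e^{-ct})\}$ lies in $[\delta,C]$. Choose $c\in(\la_0,2\la_0)$ which is not the real part of an eigenvalue of $Q$. Then
\[
\dot\varphi_t=-Q\varphi_t+f_t,\qquad|f_t|\lqq C|\varphi_t|^2=O(e^{-ct}).
\]
Let $P_-$ and $P_+$ be the real spectral projections of $Q$ for the eigenvalues with real part below and above $c$. For some $\kappa>0$ and all $t\gqq0$, we have $e^{Qt}P_-=O(e^{(c-\kappa)t})$ and $e^{-Qt}P_+=O(e^{-(c+\kappa)t})$. So $y:=P_-x+\int_0^\infty e^{Qr}P_-f_r\,\ud r$ is well defined, and
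\begin{equation}\label{shadow}
\varphi_t-e^{-Qt}y=e^{-Qt}P_+x+\int_0^te^{-Q(t-r)}P_+f_r\,\ud r-\int_t^\infty e^{Q(r-t)}P_-f_r\,\ud r=O(e^{-ct}).
\end{equation}
Since $c>\la_0$, this forces $y\neq0$.

Write $y=\sum_\chi y_\chi$, where $y_\chi$ lies in the generalized eigenspace of $Q$ for the eigenvalue $\chi$. Then
\[
e^{-Qt}y=\sum_\chi e^{-\chi t}\sum_{j=0}^{d-1}\frac{t^j}{j!}(\chi-Q)^jy_\chi.
\]
Let $\la$ be the least real part of a $\chi$ with $y_\chi\neq0$. Then $0<\la<c$, because $y=P_-y$. Let $\ell-1$ be the largest $j$ such that $(\chi-Q)^jy_\chi\neq0$ for some $\chi$ with real part $\la$. By \eqref{shadow}, the limit \eqref{flow} holds with
\[
v(t,x)=\sum_{\mathrm{Re}\,\chi=\la}e^{-it\,\mathrm{Im}\,\chi}\,\frac{(\chi-Q)^{\ell-1}y_\chi}{(\ell-1)!}.
\]
This sum is real since $y$ is real. Its nonzero coefficients are eigenvectors of $Q$ for distinct eigenvalues, so they are linearly independent.
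\end{proof}

\section{\textbf{Image measures under small Lipschitz perturbations}}\label{B}

More general statements are in \cite{ABP}. The case we need has a direct proof.

\begin{lem}\label{l:image}
Let $S$ be uniform on $K=[0,T]^d$, and let $F:\RR^d\to\RR^d$ be smooth with $\det DF\neq0$ almost everywhere. Then $F(S)$ has a density. If $h_n:K\to\RR^d$ satisfy $\sup_K|h_n|+\Lip(h_n)\to0$, then $\norm{(F+h_n)(S)-F(S)}\to0$.
\end{lem}

\begin{proof}
Consider the open dyadic subcubes of $K$ on which $F$ is a diffeomorphism onto its image. By the inverse function theorem they cover almost all of $K$, and the maximal ones are disjoint. By conditioning and dominated convergence we may assume that $S$ is uniform on one such cube $O$. Then $F(S)$ has a density.

Let $H:F(O)\to O$ be the inverse of $F$, and fix a closed cube $K'\subset O$. The derivative $DH$ is bounded and Lipschitz on a compact neighborhood of $F(K')$. For large $n$ the map $\Gamma_n:=H\circ(F+h_n)$ is thus defined on $K'$, takes values in $O$, and satisfies
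\[
\Gamma_n(s)-s=\Big(\int_0^1DH\big(F(s)+rh_n(s)\big)\,\ud r\Big)h_n(s).
\]
The matrix in brackets is bounded and Lipschitz on $K'$, uniformly in $n$. Hence $\kappa_n:=\Lip(\Gamma_n-\mathrm{id})\to0$. For large $n$, therefore, $\Gamma_n$ is injective and its inverse is Lipschitz with constant $(1-\kappa_n)^{-1}$. It follows that $\mathrm{vol}(\Gamma_n(E))\gqq(1-\kappa_n)^d\,\mathrm{vol}(E)$ for all Borel sets $E\subset K'$.

Given a Borel set $A\subset\RR^d$, take $E=K'\cap(F+h_n)^{-1}(A)$. Since $F\circ\Gamma_n=F+h_n$, the set $\Gamma_n(E)$ lies in $O\cap F^{-1}(A)$. Consequently
\[
\PP(F(S)\in A)\gqq(1-\kappa_n)^d\,\PP(S\in E)\gqq\PP\big((F+h_n)(S)\in A\big)-\PP(S\notin K')-d\kappa_n.
\]
This holds for all $A$ and their complements, so $\norm{(F+h_n)(S)-F(S)}\lqq\PP(S\notin K')+d\kappa_n$. Let $n\to\infty$, and then let $K'$ increase to $O$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis, \emph{Shuffling cards and stopping times}, Amer. Math. Monthly \textbf{93} (1986), 333--348.

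\bibitem{ABP} D.E. Aleksandrova, V.I. Bogachev and A.Yu. Pilipenko, \emph{On the convergence of induced measures in variation}, Sb. Math. \textbf{190} (1999), 1229--1245.

\bibitem{BHP} G. Barrera, M.A. H\"ogele and J.C. Pardo, \emph{The cutoff phenomenon in total variation for nonlinear Langevin systems with small layered stable noise}, Electron. J. Probab. \textbf{26} (2021). Theorem numbers refer to arXiv:2011.10806.

\bibitem{BHP2} G. Barrera, M.A. H\"ogele and J.C. Pardo, \emph{The cutoff phenomenon in Wasserstein distance for nonlinear stable Langevin systems with small L\'evy noise}, arXiv:2108.08351.

\bibitem{BJ} G. Barrera and M. Jara, \emph{Abrupt convergence for stochastic small perturbations of one dimensional dynamical systems}, J. Stat. Phys. \textbf{163} (2016), 113--138.

\bibitem{BJ1} G. Barrera and M. Jara, \emph{Thermalisation for small random perturbations of dynamical systems}, Ann. Appl. Probab. \textbf{30} (2020), 1164--1208.

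\bibitem{BP} G. Barrera and J.C. Pardo, \emph{Cut-off phenomenon for Ornstein-Uhlenbeck processes driven by L\'evy processes}, Electron. J. Probab. \textbf{25} (2020), no.~15, 1--33.

\bibitem{Breton} J.-C. Breton, \emph{Regularity of the laws of shot noise series and of related processes}, J. Theoret. Probab. \textbf{23} (2010); arXiv:0910.0156.

\bibitem{CL} E.A. Coddington and N. Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, 1955.

\bibitem{DLS} Yu.A. Davydov, M.A. Lifshits and N.V. Smorodina, \emph{Local properties of distributions of stochastic functionals}, Amer. Math. Soc., 1998.

\bibitem{Kulik} A.M. Kulik, \emph{Absolute continuity and convergence in variation for distributions of functionals of Poisson point measure}, J. Theoret. Probab. \textbf{24} (2011); arXiv:0803.2389.

\bibitem{LPW} D.A. Levin, Y. Peres and E.L. Wilmer, \emph{Markov chains and mixing times}, Amer. Math. Soc., 2009.

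\bibitem{NS} I. Nourdin and T. Simon, \emph{On the absolute continuity of L\'evy processes with drift}, Ann. Probab. \textbf{34} (2006); arXiv:math/0606783.

\bibitem{Simon} T. Simon, \emph{On the absolute continuity of multidimensional Ornstein-Uhlenbeck processes}, Probab. Theory Related Fields \textbf{151} (2011); arXiv:0908.3736.

\end{thebibliography}

\end{document}
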